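\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks
\begin{document}
\title{Optimal separation for designs on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact connected $d$-dimensional Riemannian manifold carries
well separated $L$-designs with $N$ nodes for every $N\ge CL^d$, and that their
separation can be made asymptotic to the best packing distance of $N$ points as
$N/L^d\to\infty$. On spheres and other homogeneous manifolds the relative loss
with respect to the best packing is $O(LN^{-1/d})$. On oriented surfaces with
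nonzero Euler characteristic, including the two-dimensional sphere, the least
possible loss has exactly the order $LN^{-1/2}$ for $CN^{1/6}\le L\le cN^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $\M$ is a smooth compact connected Riemannian manifold of
dimension $d$ with empty boundary, rescaled to have volume one. We write $\mu$
for its volume measure and $|x-y|$ for its distance. The letters $c$ and $C$
stand for positive constants that depend only on $\M$ and may change from line
to line. Fix an orthonormal basis $\{\varphi_k\}_{k\ge0}$ of real eigenfunctions
of the Laplace--Beltrami operator, with $\Delta\varphi_k=\lambda_k^2\varphi_k$
and $0=\lambda_0<\lambda_1\le\lambda_2\le\ldots$, and consider the spaces of
diffusion polynomials
\[
\Pi_L=\operatorname{span}\{\varphi_k:\lambda_k\le L\},\qquad
\Pi_L^0=\operatorname{span}\{\varphi_k:0<\lambda_k\le L\}.
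\]
A configuration $X=\{x_j\}_{j=1}^N$ is an \emph{$L$-design} when
\[
\frac1N\sum_{j=1}^NP(x_j)=\int_\M P\,d\mu\qquad\text{for every }P\in\Pi_L.
\]
On the sphere these are the spherical $t$-designs of \cite{DGS}, with $t$
comparable to $L$.

The \emph{separation} of $X$ is $\delta(X)=\min_{i\ne j}|x_i-x_j|$, and $X$ is
\emph{$\sigma$-separated} if $\delta(X)\ge\sigma$. Let $\delta_N$ be the largest
separation of $N\ge2$ points of $\M$, and let $\delta_{N,L}$ be the largest
separation of an $L$-design with $N$ nodes, when there is one. Our problem is to
compare $\delta_{N,L}$ with $\delta_N$.

The size of $\delta_N$ is governed by Euclidean sphere packing. Let $m(T)$ be the
largest cardinality of a $1$-separated subset of the torus $(\R/T\mathbb Z)^d$,
and put
\[
\rho_d=\limsup_{T\to\infty}\frac{m(T)}{T^d},\qquad
\sigma_N=\Big(\frac{\rho_d}{N}\Big)^{1/d}.
\]
If $\omega_d$ is the volume of the unit ball, then $2^{-d}\omega_d\rho_d$ is the
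sphere packing density of $\R^d$. In particular $\rho_2=2/\sqrt3$. It is known
that $\delta_N/\sigma_N\to1$, see \cite{HW,BHS}. We shall use the upper bound in
the following form.

\begin{proposition}\label{upper}
For every $N\ge2$ one has $\delta_N\le(1+CN^{-2/(3d)})\sigma_N$.
\end{proposition}

\begin{proof}
Let $Y$ be a $1$-separated subset of a Euclidean ball of radius $R$, and place
this ball in a torus of side $T>2R+2$. By averaging, some translate of a
$1$-separated set with $m(T)$ points has at most $m(T)T^{-d}\omega_d(R+1)^d$
points in the concentric open ball of radius $R+1$. Replacing these points with
$Y$ gives another $1$-separated set, which cannot be larger. Letting
$T\to\infty$ we get $\#Y\le\rho_d\omega_d(R+1)^d$.

A comparison of volumes gives $\delta_N\le CN^{-1/d}$, so we may assume that $N$
is large. Let $X$ have $N$ points and separation $\delta_N$, and let
$s=N^{-1/(3d)}$. In normal coordinates, see \eqref{normal} below, the previous
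bound gives
\[
\#(X\cap B(x,s))\le\rho_d\omega_d\big((1+Cs^2)s/\delta_N+1\big)^d .
\]
The integral in $x$ of the left side is at least $N\omega_ds^d(1-Cs^2)$. Hence
\[
N\delta_N^d\le\rho_d\big(1+C(s^2+\delta_N/s)\big)\le\rho_d(1+Cs^2).\qedhere
\]
\end{proof}

An $L$-design has at least $cL^d$ nodes. Bondarenko, Radchenko and Viazovska
\cite{BRV} proved that on the sphere there are $L$-designs of every size
$N\ge CL^d$. This was extended to polynomials on algebraic manifolds by Etayo,
Marzo and Ortega-Cerd\`a \cite{EMO}, and to diffusion polynomials on Riemannian
manifolds by Gariboldi and Gigante \cite{GG}. These theorems give no lower bound
on the distance between two nodes. Such a bound is needed, for instance, in the
energy estimates of Hesse and Leopardi \cite{HL}, and it is one of the criteria
by which computed designs are judged \cite{W}.

In a second paper \cite{BRV2}, Bondarenko, Radchenko and Viazovska showed that on
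the sphere one can also require $\delta(X)\ge cN^{-1/d}$. Designs with this
property are called well separated. On the unit sphere of $\R^3$, Xu and Xu
\cite{XX} recently constructed $t$-designs of every size
$N\ge(4/(\pi\sqrt3)+o(1))t^2$, and their proof gives separation at least
$N^{-1/2}/60$. The best packing distance on that sphere is asymptotic to
$3.809\ldots N^{-1/2}$. To our knowledge two questions have remained open.
Do well separated designs of optimal size exist on every manifold? And, even on
the sphere, how close can the separation of a design be to $\delta_N$?
We answer the first question affirmatively, show that $\delta_{N,L}/\delta_N$
tends to one with $L^d/N\to0$, and find the exact rate on surfaces.

We use two known tools. The first is the consequence of the Brouwer degree theory
on which \cite{BRV} is based.

\begin{theorem}[{\cite[Theorem 1.2.9]{OCC}}]\label{brouwer}
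Let $\Omega$ be a bounded open neighborhood of the origin in a finite dimensional
real inner product space $V$. A continuous map $f:V\to V$ with
$\langle f(v),v\rangle>0$ on $\partial\Omega$ vanishes somewhere in $\Omega$.
\end{theorem}

The second is a partition theorem of Gigante and Leopardi.

\begin{theorem}[\cite{GL}]\label{partition}
There is a constant $c_1$ such that, for every $N\ge1$, the manifold $\M$ is the
union of $N$ measurable sets of measure $1/N$ and diameter at most $c_1N^{-1/d}$.
\end{theorem}

Our first result turns any evenly distributed configuration into a design by
means of a single diffeomorphism of $\M$, which is almost an isometry.

\begin{theorem}\label{deformation}
There are constants $c_2,C_2>0$ with the following property. Let $\M$ be the
union of sets $R_1,\ldots,R_N$ of measure $1/N$, and let $x_1,\ldots,x_N\in\M$ and
$r>0$ be such that $|y-x_j|\le r$ for all $y\in R_j$ and all $j$. If $L\ge1$ and
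$Lr\le c_2$, then there is a diffeomorphism $\Phi$ of $\M$ such that
$\{\Phi(x_j)\}_{j=1}^N$ is an $L$-design and, for all $x,y\in\M$,
\[
|\Phi(x)-x|\le4r,\qquad
e^{-C_2Lr}|x-y|\le|\Phi(x)-\Phi(y)|\le e^{C_2Lr}|x-y|.
\]
\end{theorem}

The nodes may travel farther than the distance between neighbors. They stay apart
because neighbors travel together. We shall show that Theorem \ref{deformation}
applies, with $r\le CN^{-1/d}$, to packings that are optimal or nearly so. This
gives the main result.

\begin{theorem}\label{main}
There are constants $C_\M,C_3>0$ such that for all $L\ge1$ and $N\ge C_\M L^d$
there is an $L$-design $X$ with $N$ nodes satisfying
\[
\delta(X)\ge\Big(1-C_3\big(LN^{-1/d}+N^{-2/(3d)}\big)\Big)\delta_N
\ge\frac{\delta_N}2 .
\]
If the isometry group of $\M$ is transitive, then $X$ can be chosen so that
\[
\delta(X)\ge\big(1-C_3LN^{-1/d}\big)\delta_N .
\]
\end{theorem}

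The proof does not require the value of $\rho_d$ or the structure of the best
packings, which are unknown in most dimensions. In dimension two we can show that
the term $LN^{-1/d}$ is necessary.

\begin{theorem}\label{converse}
Let $\M$ be an oriented surface with Euler characteristic $\chi(\M)\ne0$. There
are constants $L_0,\theta_0,c_4>0$ such that every $L$-design $X$ with $N$ nodes
and $L_0\le L\le\theta_0\sqrt N$ satisfies
\[
\delta(X)\le\Big(1-c_4\frac L{\sqrt N}\Big)\sigma_N .
\]
\end{theorem}

The proof of Theorem \ref{main} also gives
$\delta_N\ge(1-CN^{-2/(3d)})\sigma_N$, see \eqref{lower}. Since an $L$-design is
an $L'$-design for every $L'\le L$, the last two theorems have the following
consequence.

\begin{corollary}
Let $\M$ be an oriented surface with $\chi(\M)\ne0$, for example the sphere. Then
\[
c\,\frac L{\sqrt N}\le1-\frac{\delta_{N,L}}{\delta_N}\le C\,\frac L{\sqrt N}
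\qquad\text{whenever }CN^{1/6}\le L\le cN^{1/2}.
\]
Moreover, given numbers $L_N\ge1$, there are $L_N$-designs $X_N$ with $N$ nodes,
for all large $N$, such that $\delta(X_N)/\delta_N\to1$ if and only if
$L_N=o(\sqrt N)$.
\end{corollary}

The assumption on $\chi(\M)$ cannot be dropped. On the hexagonal flat torus, the
$n^2$ points of order dividing $n$ form both a best packing and an $L$-design with
$L\ge cn$. We do not know whether the rate in Theorem \ref{main} is sharp for
$d\ge3$, and we make no attempt to optimize $C_\M$.

\section{Some facts about Riemannian manifolds}

The following facts are standard, and the constants are uniform by compactness.
See \cite{Ch} for background. We denote by $B(p,r)$ the open ball, by $\nabla$ the
gradient or the covariant derivative, and by $\|\nabla^2f\|$ the operator norm of
the Hessian.

One has $cr^d\le\mu(B(p,r))\le Cr^d$ for $r\le\operatorname{diam}\M$.
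Consequently a ball of radius $r\ge\sigma$ contains at most $C(r/\sigma)^d$ points
of a $\sigma$-separated set, and
\begin{equation}\label{radial}
\int_\M(1+\lambda|x-y|)^{-d-1}d\mu(x)\le C\lambda^{-d},\qquad\lambda>0.
\end{equation}

There are $r_0,c_5>0$ such that, for $r\le r_0$, the map $\exp_p$ is a
diffeomorphism from $\{v\in T_p\M:\|v\|<r\}$ onto $B(p,r)$. On this set
$|\exp_pv-p|=\|v\|$ and
\begin{equation}\label{normal}
(1+c_5r^2)^{-1}\le\frac{|\exp_pv-\exp_pw|}{\|v-w\|}\le1+c_5r^2,
\end{equation}
and the Jacobian of $\exp_p$ obeys the same two bounds. In particular, the
Euclidean Poincar\'e inequality carries over to $B=B(p,r)$: for a Lipschitz
function $f$,
\begin{equation}\label{poincare}
\avg_B|f-\avg_Bf|\le Cr\avg_B\|\nabla f\|,
\end{equation}
where $\avg_B$ is the mean value on $B$.

The \emph{radial extension} of $w\in T_p\M$ is the vector field $W$ on $B(p,r_0)$
obtained by parallel transport along the geodesics issuing from $p$. It is smooth,
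it has constant length, and
\begin{equation}\label{parallel}
\|\nabla W(x)\|\le C\|w\|\,|x-p| .
\end{equation}
The same holds for tensors. Integrating along the geodesic from $p$ to $x$ we get
\begin{equation}\label{taylor}
\begin{gathered}
\big|\langle\nabla f(x),W(x)\rangle-\langle\nabla f(p),w\rangle\big|
\le\|w\|\,|x-p|\sup\|\nabla^2f\|,\\
\big|\,\|\nabla f(x)\|-\|\nabla f(p)\|\,\big|\le|x-p|\sup\|\nabla^2f\|,
\end{gathered}
\end{equation}
with the supremum taken on that geodesic. The second inequality holds for any
two points and a minimizing geodesic between them.

Finally, let $\phi_t$ be the flow of a smooth vector field $U$ with
$\|\nabla U\|\le\Lambda$. By Gronwall's inequality the differentials of $\phi_t$
and $\phi_{-t}$ have norm at most $e^{\Lambda t}$ for $t\ge0$. Hence
\begin{equation}\label{flow}
e^{-\Lambda t}|x-y|\le|\phi_t(x)-\phi_t(y)|\le e^{\Lambda t}|x-y| .
\end{equation}

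\section{Estimates on diffusion polynomials}

For an even function $F\in C_c^\infty(\R)$ and $\lambda>0$ let
\[
K^F_\lambda(x,y)=\sum_{k\ge0}F(\lambda_k/\lambda)\varphi_k(x)\varphi_k(y).
\]
We need the localization of these kernels. It follows from
\cite[Theorem 2.1]{FM} and the Gaussian bounds for derivatives of the heat kernel
\cite{Gr}, applied to a fixed finite family of smooth vector fields that spans
every tangent space. See also \cite[Section 3]{GG} and \cite[Section 4]{GM}.

\begin{theorem}\label{kernel}
For all integers $a,b,S\ge0$ there is a constant $C=C(\M,F,a,b,S)$ such that, for
$\lambda\ge1$ and $x,y\in\M$,
\[
\|\nabla_x^a\nabla_y^bK^F_\lambda(x,y)\|\le C\lambda^{d+a+b}(1+\lambda|x-y|)^{-S}.
\]
\end{theorem}

If $F(0)=0$, the estimate holds for all $\lambda>0$. Indeed, the kernel then
vanishes for small $\lambda$, and involves a bounded number of eigenfunctions for
$\lambda\le1$.

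Fix an even smooth function $\eta$ that equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$. The next lemma rests on the representation of a polynomial through its
gradient due to Gariboldi and Gigante \cite[Section 4]{GG}.

\begin{lemma}\label{hessian}
There is a constant $C_6\ge1$ such that, for $L\ge1$ and $P\in\Pi_L^0$, the function
$H_P(x)=\sup_{|z-x|\le1/L}\|\nabla^2P(z)\|$ satisfies
\[
\int_\M H_P\,d\mu\le C_6L\int_\M\|\nabla P\|\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $F(u)=u^{-2}(\eta(u)-\eta(2u))$, which vanishes near the origin, and
$L_i=2^{-i}L$. For $0<\lambda\le L$ a telescoping sum gives
$\sum_{i\ge0}L_i^{-2}F(\lambda/L_i)=\lambda^{-2}$. By Green's formula,
\[
P(z)=\sum_{i\ge0}L_i^{-2}\int_\M\langle\nabla P(y),\nabla_yK^F_{L_i}(z,y)\rangle\,d\mu(y),
\]
where only finitely many terms are nonzero. If $|z-x|\le1/L$, then
$1+L_i|x-y|\le2(1+L_i|z-y|)$. Theorem \ref{kernel} with $a=2$, $b=1$ and $S=d+1$
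therefore yields
\[
H_P(x)\le C\sum_{i\ge0}L_i^{d+1}\int_\M\frac{\|\nabla P(y)\|}{(1+L_i|x-y|)^{d+1}}\,d\mu(y).
\]
Integrate in $x$, and use \eqref{radial} and $\sum_iL_i=2L$.
\end{proof}

For Theorem \ref{converse} we also need positive polynomials concentrated near a
point.

\begin{lemma}\label{test}
Let $d=2$. There is a constant $C_7\ge1$ with the following property. For $L\ge2$
and $p\in\M$, let $s=C_7/L$ and $w(x)=(1+|x-p|/s)^{-3}$. Then there is $Q\in\Pi_L$
such that
\[
w/2\le Q\le2w,\qquad\|\nabla Q\|\le CLw,\qquad\|\nabla^2Q\|\le CL^2w .
\]
\end{lemma}

\begin{proof}
Let $Q(x)=\int_\M K^\eta_{L/2}(x,y)w(y)\,d\mu(y)$. The kernel has integral one in
$y$. By the triangle inequality, $w(y)/w(x)$ lies between $(1+|x-y|/s)^{-3}$ and
$(1+|x-y|/s)^3$. Hence
\[
w(y)\le(1+L|x-y|)^3w(x),\qquad|w(y)-w(x)|\le\frac3{C_7}(1+L|x-y|)^3w(x).
\]
Theorem \ref{kernel} with $S=6$ and \eqref{radial} give the bounds on the
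derivatives. They also give $|Q-w|\le Cw/C_7$ with $C$ independent of $C_7$, and
it remains to take $C_7$ large.
\end{proof}

\section{Proof of Theorem \ref{deformation}}

As in \cite{BRV}, we move the nodes so as to increase a given polynomial $P$, and
then apply Theorem \ref{brouwer}. The normalized gradient of $P$, which is used
there, can send nearby points almost to the same local maximum. We replace it with
a field whose derivative is bounded by $CL$ uniformly in $P$.

We may assume $\Pi_L^0\ne\{0\}$. Put
\[
c_2=\frac1{42C_6},\qquad s=\frac1L\min\Big\{\frac1{32C_6},\frac{r_0}2\Big\}.
\]
Then $5r+2s\le1/L$ and
\begin{equation}\label{small}
(21r+16s)C_6L\le1 .
\end{equation}
Let $\{a_k\}$ be a maximal $s$-separated set. The balls $B(a_k,s)$ cover $\M$ and
the balls $B(a_k,2s)$ have bounded overlap. So there is a smooth partition of
unity $\{\beta_k\}$, with $\beta_k\ge0$ supported in $B(a_k,2s)$ and
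$\sum_k\|\nabla\beta_k\|\le C/s$.

For $P\in\Pi_L^0$, let $W_k$ be the radial extension of
\[
w_k=\frac{\nabla P(a_k)}{\max\{\|\nabla P(a_k)\|,1/4\}}\in T_{a_k}\M,
\]
and let $U_P=\sum_k\beta_kW_k$. By \eqref{parallel},
\begin{equation}\label{field}
\|U_P\|\le1,\qquad\|\nabla U_P\|\le CL .
\end{equation}
Let $\phi^P_t$ be the flow of $U_P$, and set $\Phi_P=\phi^P_{4r}$. By
\eqref{field} and \eqref{flow}, every $\Phi_P$ satisfies the metric inequalities in
the statement. The vectors $w_k$ are continuous functions of $P$, and so are the
points $\Phi_P(x_j)$. It remains to find $P$ for which these points form a design.

Consider the bounded open neighborhood of the origin
\[
\Omega=\Big\{P\in\Pi_L^0:\int_\M\|\nabla P\|\,d\mu<1\Big\}.
\]
We claim that
\begin{equation}\label{positive}
\frac1N\sum_{j=1}^NP(\Phi_P(x_j))\ge r\qquad\text{for every }P\in\partial\Omega .
\end{equation}
Fix $j$, a point $y\in R_j$ and a time $t\in[0,4r]$, and let $z=\phi_t^P(x_j)$. Then
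$|z-y|\le5r$. If $\beta_k(z)\ne0$, the geodesic from $a_k$ to $z$ stays within
distance $5r+2s\le1/L$ of $y$. Since
$\langle\nabla P(a_k),w_k\rangle\ge\|\nabla P(a_k)\|-1/4$, the inequalities
\eqref{taylor} give
\begin{align*}
\langle\nabla P(z),W_k(z)\rangle&\ge\|\nabla P(a_k)\|-\tfrac14-2sH_P(y)\\
&\ge\|\nabla P(y)\|-\tfrac14-(5r+4s)H_P(y).
\end{align*}
The same lower bound holds for the convex combination
$\langle\nabla P(z),U_P(z)\rangle$, which is the derivative of $P(\phi^P_t(x_j))$
with respect to $t$. At the initial time,
\[
P(x_j)\ge P(y)-r\|\nabla P(y)\|-r^2H_P(y).
\]
Integrating in $t$ we obtain
\[
P(\Phi_P(x_j))\ge P(y)+3r\|\nabla P(y)\|-r-r(21r+16s)H_P(y).
\]
Now integrate over $y\in R_j$ and sum over $j$. The sets $R_j$ overlap in measure
zero, $P$ has mean zero, and $\|\nabla P\|$ has mean one. By Lemma \ref{hessian}
and \eqref{small}, the right side contributes at least $3r-r-r=r$. This proves
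\eqref{positive}.

Define the continuous map $f:\Pi_L^0\to\Pi_L^0$ by
\[
f(P)=\sum_{0<\lambda_k\le L}\Big(\frac1N\sum_{j=1}^N\varphi_k(\Phi_P(x_j))\Big)\varphi_k .
\]
The $L^2$ inner product $\langle f(P),P\rangle$ is the left side of
\eqref{positive}. By Theorem \ref{brouwer}, $f(P)=0$ for some $P\in\Omega$, and
this says that $\{\Phi_P(x_j)\}_{j=1}^N$ is an $L$-design.\qed

\section{Proof of Theorem \ref{main}}

Call a number $\sigma>0$ \emph{admissible for $N$} if every measurable set
$A\subset\M$ contains a $\sigma$-separated subset with at least $N\mu(A)$ points.
The next lemma combines the local replacement property of densest packings
(compare the complete saturation of \cite{FKK}) with Hall's marriage theorem,
which plays a similar role in \cite{La}.

\begin{lemma}\label{hall}
Let $\sigma$ be admissible for $N$, and let $\M$ be the union of sets
$R_1,\ldots,R_N$ of measure $1/N$. Then there is a $\sigma$-separated
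configuration $\{x_j\}_{j=1}^N$ with $\dist(x_j,R_j)<\sigma$ for every $j$.
\end{lemma}

\begin{proof}
Let $Z$ be a $\sigma$-separated subset of $\M$ of the largest possible
cardinality. For a nonempty $J\subset\{1,\ldots,N\}$ put
\[
A=\bigcup_{j\in J}R_j,\qquad Z_J=\{z\in Z:\dist(z,A)<\sigma\}.
\]
There is a $\sigma$-separated set $Y\subset A$ with $\#Y\ge N\mu(A)=\#J$. The
disjoint union of $Z\setminus Z_J$ and $Y$ is $\sigma$-separated, so
$\#Z_J\ge\#Y\ge\#J$. By Hall's theorem we can choose distinct points
$x_j\in Z_{\{j\}}$.
\end{proof}

\begin{lemma}\label{admissible}
For large $N$, the number $(1-CN^{-2/(3d)})\sigma_N$ is admissible for $N$. If the
isometry group of $\M$ is transitive, then $\delta_N$ is admissible for $N$.
\end{lemma}

\begin{proof}
For the second assertion, take $N$ points with separation $\delta_N$ and apply to
them a random isometry, distributed according to Haar measure. Each image point
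has law $\mu$, so the expected number of points in $A$ is $N\mu(A)$.

For the first assertion we use a random carving by balls, a standard device in
metric geometry (see for example \cite{CKR}). Let $s=N^{-1/(3d)}$ and
$0<\sigma\le\sigma_N$, so that $\sigma/s\le Cs^2$. Choose independent points
$a_1,a_2,\ldots$ with law $\mu$, and set
\[
G_i=B(a_i,s)\setminus\bigcup_{k<i}B(a_k,s+\sigma).
\]
Two different sets $G_i$ are at distance at least $\sigma$. A point $x$ belongs to
$\bigcup_iG_i$ exactly when the first $a_i$ that falls in $B(x,s+\sigma)$ falls in
$B(x,s)$. The probability of this event is
\[
\frac{\mu(B(x,s))}{\mu(B(x,s+\sigma))}\ge1-Cs^2 .
\]
Given $A$, we can therefore fix the points $a_i$ so that
$\sum_i\mu(A\cap G_i)\ge(1-Cs^2)\mu(A)$.

By the definition of $\rho_d$, the space $T_{a_i}\M$ contains a periodic
$(1+c_5s^2)\sigma$-separated set with at least $(1-Cs^2)\rho_d\sigma^{-d}$ points
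per unit volume. Averaging over translations, and using the bound on the Jacobian,
we find a translate with at least $(1-Cs^2)\rho_d\sigma^{-d}\mu(A\cap G_i)$ points
in $\{v:\|v\|<s,\ \exp_{a_i}v\in A\cap G_i\}$. By \eqref{normal} the images of these
points are $\sigma$-separated. The union over $i$ is a $\sigma$-separated subset of
$A$ with at least
\[
(1-Cs^2)\rho_d\sigma^{-d}\mu(A)=(1-Cs^2)(\sigma_N/\sigma)^dN\mu(A)
\]
points. So $\sigma=(1-Cs^2)\sigma_N$, with the same constant $C$, is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be one of the two numbers in Lemma \ref{admissible}, and apply Lemma
\ref{hall} to the sets of Theorem \ref{partition}. We obtain $N$ points that are
$\sigma$-separated. In particular
\begin{equation}\label{lower}
\delta_N\ge(1-CN^{-2/(3d)})\sigma_N .
\end{equation}
These points satisfy the hypothesis of Theorem \ref{deformation} with
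$r=\sigma+c_1N^{-1/d}\le CN^{-1/d}$, because $Lr\le c_2$ if $C_\M$ is large. We get
an $L$-design $X$ with
\[
\delta(X)\ge e^{-C_2Lr}\sigma\ge(1-CLN^{-1/d})\sigma .
\]
In the transitive case $\sigma=\delta_N$. In general
$\sigma\ge(1-CN^{-2/(3d)})\delta_N$ by Proposition \ref{upper}. This determines
$C_3$, and the bound by $\delta_N/2$ follows after increasing $C_\M$.
\end{proof}

\section{Proof of Theorem \ref{converse}}

We shall show that a design which is too well separated is close, in every ball of
radius about $1/L$, to a hexagonal lattice with a single orientation. These
orientations define a continuous field of directions modulo $\pi/3$ on $\M$, which
is impossible. The sixfold order parameter that we use, and the fact that topology
forces defects in a curved crystal, are familiar in physics \cite{NH,BNT}.

We begin with a stable form of the classical bound of Thue and Fejes T\'oth on the
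area of a cell in a packing of discs \cite{FT}. It matters that the errors are
linear in the excess of area.

\begin{lemma}\label{cell}
Let $Y\subset\mathbb C$ be a $1$-separated set containing $0$, and put
\[
T=\{v:|v|\le1/\sqrt3,\ |v|\le|v-y|\text{ for all }y\in Y\},\qquad
e=\operatorname{area}(T)-\frac{\sqrt3}2 .
\]
Then $e\ge0$ and $|\int_Tv\,dv|\le Ce$. Moreover, there is an absolute constant
$e_0>0$ such that, if $e\le e_0$, then $Y$ has exactly six points with $0<|y|<1.1$,
and they can be labeled $y_0,\ldots,y_5$ so that for some unit complex number $u$
\[
|y_k-u\exp(ik\pi/3)|\le Ce\le10^{-3},\qquad k=0,\ldots,5 .
\]
\end{lemma}

\begin{proof}
The set $T$ is a disc from which one cap has been removed for each $y\in Y$ with
$0<|y|<2/\sqrt3$. This cap has half-angle
$\alpha_y=\arccos(\sqrt3|y|/2)\le\pi/6$ and area $g(\alpha_y)/3$, where
$g(\alpha)=\alpha-\sin\alpha\cos\alpha$. An open disc of radius $1/\sqrt3$ cannot
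contain three points of $Y$. So the caps have disjoint interiors, and
$\sum_y\alpha_y\le\pi$.

The function $g(\alpha)/\alpha$ is strictly increasing on $(0,\pi/6]$. At $\pi/6$ it
has positive derivative and takes the value $\kappa=1-3\sqrt3/(2\pi)$. Hence
$g(\alpha)\le\kappa\alpha-c\alpha(\pi/6-\alpha)$, and
\[
3e=\kappa\pi-\sum_yg(\alpha_y)\ge\kappa\Big(\pi-\sum_y\alpha_y\Big)
+c\sum_y\alpha_y\Big(\frac\pi6-\alpha_y\Big)\ge0 .
\]
It follows that the angles $\alpha_y\le\pi/12$ have sum $O(e)$, that each of the
other angles is $\pi/6-O(e)$, and that the sum of all of them is $\pi-O(e)$. If $e$
is small, exactly six angles exceed $\pi/12$. The corresponding points have modulus
$1+O(e)$, and their disjoint arcs fill the circle up to a length $O(e)$. So these
points are within $O(e)$ of the vertices of a regular hexagon inscribed in the unit
circle. Every $y$ with $0<|y|<1.1$ has $\alpha_y>\pi/12$, and is one of them.

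The integral of $v$ over a cap is a fixed multiple of $\sin^3\alpha_y\cdot y/|y|$,
so the above description gives $|\int_Tv\,dv|\le Ce$ for $e\le e_0$. For $e>e_0$
this inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $X=\{x_j\}_{j=1}^N$, $\delta=\delta(X)$ and $\theta=L/\sqrt N\le\theta_0$.
Suppose that
\begin{equation}\label{assume}
\frac{\sqrt3}2N\delta^2\ge1-\gamma\theta ,
\end{equation}
where $0<\gamma\le1$. We shall reach a contradiction if $\gamma$, $\theta_0$ and
$1/L_0$ are small enough. Since $\sigma_N^2=2/(\sqrt3N)$, this proves the theorem
with $c_4=\gamma/2$. The constants below do not depend on these three parameters.
By \eqref{assume} and Proposition \ref{upper}, $\delta$ is comparable to
$N^{-1/2}$, and $L\delta$ is comparable to $\theta$. In particular
$\delta\le C\theta$ is small.

\smallskip
\emph{The cells.}
By \eqref{normal} we can choose $\delta'=\delta/(1+C\delta^2)$ so that, for each $j$,
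\[
Y_j=\{v/\delta':v\in T_{x_j}\M,\ \|v\|<20\delta,\ \exp_{x_j}v\in X\}
\]
is $1$-separated. Let $T_j$ and $e_j$ be associated with $Y_j$ as in Lemma
\ref{cell}, and put
\[
D_j=\exp_{x_j}\big((1-C_8\delta^2)\delta'T_j\big).
\]
These sets are pairwise disjoint if the constant $C_8$ is large. Indeed, let
$v\in(1-C_8\delta^2)\delta'T_j$ and $0\ne b\in\delta'Y_j$. Then
$2\langle v,b\rangle\le(1-C_8\delta^2)\|b\|^2$, whence
\[
\|v-b\|^2\ge\|v\|^2+C_8\delta^2\|b\|^2>(1+C_8\delta^2)\|v\|^2 .
\]
By \eqref{normal}, the point $\exp_{x_j}v$ is strictly closer to $x_j$ than to any
other node in $B(x_j,20\delta)$. For the remaining nodes this is obvious.

\smallskip
\emph{The excess is small near every point.}
Fix $p\in\M$, and take $s$, $w$ and $Q$ from Lemma \ref{test}. Expand $Q$ to first
order at $x_j$ in normal coordinates. On $D_j$ the remainder is
$O(\theta^2w(x_j))$ and the Jacobian is $1+O(\delta^2)$. The integral of the linear
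term is controlled by the first moment of $T_j$. Thus, by Lemma \ref{cell},
\[
\delta^{-2}\int_{D_j}Q\,d\mu\ge\Big(\frac{\sqrt3}2+e_j\Big)Q(x_j)
-C(\theta e_j+\theta^2)w(x_j).
\]
On the other hand $Q$ is positive and $X$ is a design, so by \eqref{assume}
\[
\delta^{-2}\sum_j\int_{D_j}Q\,d\mu\le\frac1{N\delta^2}\sum_jQ(x_j)
\le\frac{\sqrt3}2(1+2\gamma\theta)\sum_jQ(x_j).
\]
Recall that $w/2\le Q\le2w$. For small $\theta_0$ the terms $C\theta e_jw(x_j)$ can
be absorbed, and we obtain
\[
\sum_je_jw(x_j)\le C(\gamma+\theta)\theta\sum_jw(x_j).
\]
The sum $\sum_jw(x_j)$ is comparable to $\sum_jQ(x_j)=N\int_\M Q\,d\mu$, and hence
to $Ns^2$. By separation, the nodes outside $B(p,As)$ contribute at most $CNs^2/A$
to it, for any $A\ge1$. Fix a large constant $A$ and put $R=2As$, a fixed multiple
of $1/L$. We conclude that, for every $p\in\M$,
\begin{equation}\label{local}
\#(X\cap B(p,R/2))\ge cNR^2,\qquad
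\sum_{x_j\in B(p,2R)}e_j\le C(\gamma+\theta)\theta NR^2 .
\end{equation}
For small $\theta_0$ and large $L_0$ we also have $20\delta\le R\le r_0/2$.

\smallskip
\emph{The orientation of the lattice.}
The metric and the orientation make $T\M$ a Hermitian line bundle with a
compatible connection. Let $E$ be its sixth tensor power over $\mathbb C$. Call
$x_j$ \emph{good} if $e_j\le e_0$. In that case Lemma \ref{cell} provides six
nodes, the \emph{neighbors} of $x_j$, and a unit vector $u_j\in T_{x_j}\M$. Let
$\psi_j$ be the radial extension of $u_j^{\otimes6}$ to $B(x_j,20\delta)$. If $x_j$
is not good, let $\psi_j=0$. By \eqref{parallel}, $\|\nabla\psi_j\|\le C\delta$.
We need two observations.

First, let $x_j$ be good and let $x_k$ be a good neighbor of $x_j$. Then
$|x_j-x_k|<1.1\delta'$, so $x_j$ is also a neighbor of $x_k$. The unit tangent of
the geodesic between them is parallel, and its sixth power does not depend on the
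direction of travel. This power is within $Ce_j$ of $\psi_j$ at $x_j$, and within
$Ce_k$ of $\psi_k$ at $x_k$. Therefore
\begin{equation}\label{neighbors}
|\psi_j-\psi_k|\le C(e_j+e_k+\delta^2)\qquad\text{on }B(x_j,10\delta).
\end{equation}

Second, let $x_j$ be good and $0.9\delta\le|z-x_j|\le6\delta$. Then some neighbor
$x_k$ of $x_j$ satisfies
\begin{equation}\label{descent}
|z-x_k|\le|z-x_j|-\delta/10 .
\end{equation}
Indeed, a point of the plane at distance $a\ge0.9$ from the origin is within
distance $(a^2+1-\sqrt3a)^{1/2}\le a-1/5$ of a vertex of any regular hexagon
inscribed in the unit circle. The errors coming from Lemma \ref{cell} and
\eqref{normal} are at most $10^{-3}+O(\delta^2)$ on this scale.

Let $\zeta_j(x)=\min\{1,(2-|x-x_j|/\delta)_+\}$, and define
\[
\Psi=\frac{\sum_j\zeta_j\psi_j}{\max\{1,\sum_j\zeta_j\}},\qquad
\varepsilon(x)=\delta^2+\sum_{|x_j-x|<10\delta}e_j .
\]
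Then $\Psi$ is a Lipschitz section of $E$, with $|\Psi|\le1$ and
$\|\nabla\Psi\|\le C/\delta$. We claim that
\begin{equation}\label{order}
\|\nabla\Psi\|\le C\varepsilon/\delta\ \text{ almost everywhere},\qquad
|\Psi|\ge1-C\varepsilon\ \text{ on }\bigcup_jB(x_j,\delta).
\end{equation}
Both assertions are trivial at a point $x$ with $\varepsilon(x)>e_0$, and at a point
with no node in $B(x,3\delta)$. So assume that $B(x,3\delta)$ contains a node and
that $\varepsilon(x)\le e_0$. Then all the nodes in $B(x,10\delta)$ are good.

Applying \eqref{descent} repeatedly with $z=x$, we find a node within $0.9\delta$ of
$x$. Hence $\sum_j\zeta_j\ge1$ near $x$. Next, take two nodes
$x_j,x_k\in B(x,3\delta)$, and apply \eqref{descent} repeatedly with $z=x_k$,
starting from $x_j$. The resulting chain stays in $B(x,9\delta)$. After at most $60$
steps it reaches a node within $0.9\delta$ of $x_k$, and this node must be $x_k$. By
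\eqref{neighbors}, $|\psi_j(x)-\psi_k(x)|\le C\varepsilon(x)$. Thus, near $x$, the
section $\Psi$ is a convex combination $\sum_jb_j\psi_j$ of a bounded number of unit
sections that differ at $x$ by $O(\varepsilon(x))$, with
$\|\nabla b_j\|\le C/\delta$. Since
\[
\nabla\Psi=\sum_j\nabla b_j\otimes(\psi_j-\psi_k)+\sum_jb_j\nabla\psi_j ,
\]
the claim \eqref{order} follows.

\smallskip
\emph{Conclusion.}
For $p\in\M$ and $x\in B=B(p,R)$, let $\Psi_p(x)\in E_p$ be the parallel transport
of $\Psi(x)$ along the geodesic from $x$ to $p$. Then $\Xi(p)=\avg_B\Psi_p$ defines a
continuous section of $E$. By \eqref{parallel},
$\|\nabla\Psi_p\|\le\|\nabla\Psi\|+CR$. The second inequality in \eqref{local} gives
\[
\avg_B\varepsilon\le\delta^2+C\frac{\delta^2}{R^2}\sum_{x_j\in B(p,2R)}e_j
\le C(\gamma+\theta)\theta .
\]
Since $R/\delta\le C/\theta$, we deduce from \eqref{poincare} and \eqref{order} that
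\[
\avg_B|\Psi_p-\Xi(p)|\le C\frac R\delta\avg_B\varepsilon+CR^2
\le C(\gamma+\theta+L^{-2}).
\]
By the first inequality in \eqref{local}, the disjoint discs $B(x_j,\delta/2)$ with
$x_j\in B(p,R/2)$ cover a fixed proportion of $B$. So \eqref{order} gives
$\avg_B|\Psi_p|\ge c-C\theta$, and
\[
|\Xi(p)|\ge c-C(\gamma+\theta_0+L_0^{-2})>0
\]
if $\gamma$, $\theta_0$ and $1/L_0$ are small. Thus $E$ has a continuous section
without zeros. This is impossible, because the Euler number of $E$ is
$6\chi(\M)\ne0$.
\end{proof}

\end{document}
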